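\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Non-uniqueness for nFPEs and DDSDEs with a fixed drift]{Non-Uniqueness for Nonlinear Fokker--Planck Equations and Distribution-Dependent SDEs:\\ A Short Proof with a Fixed Drift}
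\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider distribution-dependent SDEs on $\T^d$, $d\ge2$, and their nonlinear Fokker--Planck equations. H.~L\"u proved that a small divergence-free perturbation of the drift in $L^r_tL^p\cap C_tL^s$, with $\frac dp+\frac1r>1$ and $s<d$, can produce infinitely many solutions starting from the uniform density. We give a short proof of this theorem. The perturbation is an explicit series, written down before any solution is constructed, and only the density is iterated. The proof also gives more. One perturbation works for all admissible diffusion coefficients and interaction kernels, and it admits solutions joining any two smooth positive probability densities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a large number of particles interact through their empirical measure, a tagged particle is described in the limit by a stochastic differential equation whose coefficients depend on the law of the solution \cite{Szn91}. Such an equation is called a McKean--Vlasov or distribution-dependent SDE (DDSDE). The density of the particle solves a nonlinear Fokker--Planck equation (nFPE). Equations of porous-medium, Keller--Segel and vorticity type all arise in this way.

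Non-degenerate noise makes these problems well posed for quite singular drifts. For additive noise and drifts in $L^r_tL^p$ with $\frac dp+\frac2r<1$, this is due to Krylov and R\"ockner \cite{KR05}; see \cite{RZ21} for the distribution-dependent case. For rougher drifts, uniqueness in law can fail even if the drift is divergence-free \cite{LRZ25,LR25}. In those examples the Fokker--Planck equation is linear, so two solutions give infinitely many by convexity. L\"u \cite[Theorem 1.3]{Lu26} obtained infinitely many solutions for nonlinear equations, where convexity is not available, by running a convex integration scheme on a countable system of equations.

The purpose of this paper is to give a much shorter proof of that theorem, in a stronger form.

\subsection{Main result on the torus}
On $\T^d=\R^d/\Z^d$ we study the DDSDE
\begin{equation}\label{eq:sde}
\dif X_t=\big(v+V*\rho\big)(t,X_t)\,\dif t+\sqrt2\,\sigma(t,X_t,\rho(t))\,\dif W_t,
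\qquad \operatorname{Law}(X_t)=\rho(t)\,\dif x .
\end{equation}
Writing $A(\rho)=\sigma\sigma^T(t,x,\rho(t))$, the corresponding nFPE is
\begin{equation}\label{eq:fpe}
\partial_t\rho-\dv\dv\big(A(\rho)\rho\big)+\dv(v\rho)+\dv\big((V*\rho)\rho\big)=0
\quad\text{on }(0,T)\times\T^d .
\end{equation}
A \emph{probability density solution} is a curve $\rho\in C([0,T];L^1)$ of probability densities such that $A(\rho)\rho$, $v\rho$ and $(V*\rho)\rho$ are integrable and \eqref{eq:fpe} holds in distributions.

\begin{definition}
Let $\Pi$ be the canonical process on $C([0,T];\T^d)$. A probability measure $\mathbf Q$ on this space is a \emph{martingale solution} of \eqref{eq:sde} if each $\Pi_t$ has a density $\rho(t)$ under $\mathbf Q$ and, with $L_\rho=A(\rho):\nabla^2+(v+V*\rho)\cdot\nabla$, the process
$f(\Pi_t)-f(\Pi_0)-\int_0^tL_\rho f(\tau,\Pi_\tau)\,\dif\tau$
is a martingale in the natural filtration for all $f\in C^2(\T^d)$.
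\end{definition}

The hypotheses on the coefficients are those of \cite[Assumption 1.2]{Lu26}.

\begin{assumption}\label{ass}
The kernel $V$ belongs to $L^{d,\infty}(\T^d;\R^d)$, and $A$ has one of the following forms.
\begin{enumerate}
\item $A(\rho)=\sigma_1\sigma_1^T(t,x,\rho(t,x))$, where $\sigma_1\in C_b^2([0,T]\times\T^d\times\R;\R^{d\times d})$. Moreover, for $B(t,x,z):=z\,\sigma_1\sigma_1^T(t,x,z)$, the function $\partial_zB$ and its first derivatives in $(t,x)$ are bounded.
\item $A(\rho)=(\sigma_2*\rho)(\sigma_2*\rho)^T$ or $A(\rho)=\sigma_2*\rho$, where $\sigma_2\in C^2([0,T];C(\T^d;\R^{d\times d}))$ and the convolution is in space. In the latter case, $\sigma_2*\rho$ is symmetric and non-negative for probability densities $\rho$.
\item $A$ is the sum of a term as in {\rm(1)} and a term as in {\rm(2)}.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Let $T>0$, $\epsilon_0\in(0,1)$, $d\ge2$, $1<s<d$, and let $p,r\in[1,\infty]$ satisfy $\frac dp+\frac1r>1$. There are $\epsilon>0$ and a divergence-free field $w\in L^r_tL^p\cap C_tL^s$, both depending only on these parameters, such that
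\[
\|w\|_{L^r_tL^p}+\|w\|_{C_tL^s}\le\epsilon_0
\]
and the following holds. Let $V,\sigma$ satisfy Assumption~\ref{ass}, let $\overline v$ be a smooth divergence-free field on $[0,T]\times\T^d$, and put $v=\overline v+w$. Let $\delta>0$, and let $\overline\rho\in C^\infty([0,T]\times\T^d)$ be strictly positive with $\int\overline\rho(t)\,\dif x=1$ for all $t$.
\begin{enumerate}
\item Equation \eqref{eq:fpe} has a probability density solution $\rho\in C_tL^{1+\epsilon}\cap L^1_tW^{1,1+\epsilon}$ with
\[
\rho(0)=\overline\rho(0),\qquad \rho(T)=\overline\rho(T),\qquad |v|^{1+\epsilon}\rho\in L^1_tL^1,
\]
whose distance from $\overline\rho$ in $C_tL^{1+\epsilon}\cap L^1_tW^{1,1+\epsilon}$ is at most $\delta$.
\item Equation \eqref{eq:sde} has a martingale solution $\mathbf Q$ with marginals $\rho(t)\,\dif x$, and
\[
\mathbf E^{\mathbf Q}\int_0^T|v(t,\Pi_t)|^{1+\epsilon}\,\dif t<\infty .
\]
\end{enumerate}
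In particular, \eqref{eq:fpe} and \eqref{eq:sde} each have uncountably many solutions with this regularity and integrability that start from the uniform density.
\end{theorem}

For the last sentence, take $\overline\rho=1+\alpha\frac tT\sin2\pi x_1$ with $\alpha\in(0,1)$. The resulting solutions all start from $1$, and they differ at time $T$. This gives \cite[Theorem 1.3]{Lu26} in its full range of parameters. The hypothesis $\dv\dv A(1)=0$ made there, which says that the uniform density is stationary, is not needed. The other results of \cite{Lu26}, on more singular kernels, stationary solutions and the whole space, are not treated here.

\subsection{Related literature and the main idea}
Convex integration entered fluid dynamics with the work of De Lellis and Sz\'ekelyhidi \cite{DLS09}. We use the framework that Modena and Sz\'ekelyhidi \cite{MS18} developed for transport and transport-diffusion equations. One solves the equation up to an error $\dv M$, and then adds a field $u$ to the drift and a function $\theta$ to the density so that $u\theta$ equals $M$ on average.

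Our building blocks are a simple version of known ones. Travelling blobs come from Modena and Sattig \cite{MS20}, and non-negative blobs carried by a locally constant divergence-free field from Bru\`e, Colombo and De Lellis \cite{BCDL21}. Concentration in time, with its corrector, is due to Cheskidov and Luo \cite{CL21}. These ingredients were combined for Fokker--Planck equations in \cite{LRZ25}, and then in \cite{Lu26}, which is the work closest to ours. Finitely many densities for one field are constructed in \cite{PS23}. For non-uniqueness with explicit fields, obtained by a different method, see \cite{BCK24}.

In \cite{Lu26}, as is customary, the size of $M$ is shared between the two perturbations: $u$ has amplitude $|M|^{1/m}$ and $\theta$ has amplitude $|M|^{1/m'}$. This keeps the drift and the density in dual Lebesgue spaces. It also makes the drift depend on the solution, so that all the solutions have to be built together.

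The theorem, however, does not ask for dual spaces. It asks only for a bound on $|v|^{1+\epsilon}\rho$, and this can be proved directly. We therefore \emph{put the whole amplitude on the density}. An amplitude split of this kind occurs at the endpoint $m=\infty$ treated in \cite{MS19}, where the field still depends on the previous iterate. Here we use it, with unbounded fields, to make the drift independent of the iteration. We have not found this use in the literature. It has three consequences.
\begin{itemize}
\item Solutions are constructed one at a time, so there is no infinite system.
\item The field $u$ has no amplitude and needs no divergence corrector. The amplitudes of $\theta$ are mollified positive parts of $\pm M\cdot e_j$, so no geometric lemma or level-set decomposition is required.
\item The new error is small whatever the $L^1$ norm of the old one. Starting the iteration needs only crude bounds on derivatives, and every $\overline\rho$ meets them at a sufficiently late stage.
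\end{itemize}
We give up the dual-space bounds, which are a by-product of the proof in \cite{Lu26} but not part of the theorem. Apart from textbook facts, the only result we quote is the superposition principle. As in \cite{Lu26}, it is used only to pass from the PDE to the DDSDE.

\section{Examples covered by the main result}
Assumption~\ref{ass} allows any $C^2$ coefficient $\sigma(t,x)$, possibly degenerate. It allows the nonlinear diffusion $\Delta\beta(\rho)$ when $\beta'$ is bounded and $\sqrt{\beta(z)/z}$ is of class $C^2_b$. If $d=2$ and $G$ is the Green function of the torus, then $\sigma=\mathrm{Id}$ with $V=\nabla G$ or $V=\nabla^\perp G$ gives the Keller--Segel equation or the vorticity Navier--Stokes equation with an external drift. In each dimension, the same field $w$ destroys uniqueness for all these models.

\section{Notation and preliminaries}
Rescaling time multiplies $v$, $V$ and $A$ by $T$, preserves Assumption~\ref{ass}, and changes the norms in Theorem~\ref{thm:main} by factors depending on $T$. We may therefore take $T=1$.

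The norms $\|\cdot\|_{C^j}$ and $\|\cdot\|_1:=\|\cdot\|_{L^1}$ are taken over $[0,1]\times\T^d$, and $\iint$ is the integral over this set. The operators $\nabla$ and $\dv$ act in space. We write $f_\pm=\max\{\pm f,0\}$ and $\Lambda=\{\pm e_1,\dots,\pm e_d\}$.

Since $\frac dp+\frac1r>1$ and $s<d$, we can fix a positive integer $k$ with
\begin{equation}\label{eq:k}
\min\Big\{\frac dp+\frac1r,\ \frac ds\Big\}\ge1+\frac4k .
\end{equation}
We then set
\begin{equation}\label{eq:par}
L=(d+5)k+11,\qquad b=24L+25,\qquad \epsilon=\frac1{2b^2},
\end{equation}
and note that $dk\epsilon\le1$. Densities are measured in $\X=C_tL^{1+\epsilon}\cap L^1_tW^{1,1+\epsilon}$ and drifts in $\Y=L^r_tL^p\cap C_tL^s$, with
\[
\|\theta\|_\X=\|\theta\|_{C_tL^{1+\epsilon}}+\|\nabla\theta\|_{L^1_tL^{1+\epsilon}},\qquad
\|u\|_\Y=\|u\|_{L^r_tL^p}+\|u\|_{C_tL^s}.
\]
Unless stated otherwise, the constants in $\lesssim$ depend only on $d,p,r,s,\sigma,V$.

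\subsection{Two standard tools}
Let $\cR f=\nabla\Delta^{-1}(f-\int f\,\dif x)$, so that $\dv\cR f=f-\int f\,\dif x$. This operator is the spatial convolution with $-\nabla G\in L^1(\T^d)$, where $G$ is the Green function. Hence it is bounded on $L^1$ and on each $C^j$. Since $\cR[f(N\cdot)]=N^{-1}(\cR f)(N\cdot)$ for positive integers $N$, we also have
\begin{equation}\label{eq:R}
\|\cR f\|_1\lesssim N^{-1}\|f\|_1\qquad\text{if $f$ is $\tfrac1N$-periodic in each space variable.}
\end{equation}

\begin{lemma}[Superposition principle]\label{lem:sp}
Let $\cL=a:\nabla^2+\beta\cdot\nabla$ have Borel coefficients on $(0,1)\times\T^d$, with $a$ symmetric and non-negative. Let $(\nu_t)_{t\in[0,1]}$ be a narrowly continuous curve of probability measures with $\int_0^1\!\int(|a|+|\beta|)\,\dif\nu_t\,\dif t<\infty$ and $\partial_t\nu=\cL^*\nu$ in distributions. Then the martingale problem for $\cL$, with test functions in $C^2(\T^d)$, has a solution on continuous paths with marginals $\nu_t$.
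\end{lemma}

\begin{proof}
With $\R^n$ in place of $\T^d$ and test functions in $C_b^2$, this is \cite[Theorem 2.5]{Tre16}. Take a smooth embedding $\iota:\T^d\to\R^{2d}$. Let $\tilde\cL$ have coefficients $D\iota\,a\,D\iota^T$ and $\cL\iota$ on $\iota(\T^d)$, and zero elsewhere. Then $(\tilde\cL f)\circ\iota=\cL(f\circ\iota)$, so the Euclidean theorem applies to $\tilde\cL$ and $\iota_\#\nu_t$. The resulting paths are continuous and almost surely lie in the closed set $\iota(\T^d)$ at rational times, hence at all times. Every function in $C^2(\T^d)$ equals $f\circ\iota$ for some $f\in C^2_c(\R^{2d})$, so pulling the paths back by $\iota$ gives the claim.
\end{proof}

\section{Infinitely many evolutions for one drift}

\subsection{Preparations}
The formulas in Assumption~\ref{ass} define $A(\rho)$ for every $\rho\in\X$. Put
\[
F(\rho)=\dv\big(A(\rho)\rho\big)-(V*\rho)\rho ,
\]
so that \eqref{eq:fpe} reads $\partial_t\rho+\dv(v\rho-F(\rho))=0$. The construction uses the coefficients only through the following lemma.

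\begin{lemma}\label{lem:F}
The maps $\rho\mapsto A(\rho)\rho$ and $\rho\mapsto(V*\rho)\rho$ are continuous from $\X$ to $L^1$. For smooth $\rho$ and $\theta$, the field $F(\rho)$ is $C^1$, and
\begin{align}
\|F(\rho)\|_{C^1}&\lesssim(1+\|\rho\|_{C^2})^3,\label{eq:F1}\\
\|F(\rho+\theta)-F(\rho)\|_1&\lesssim(1+\|\rho\|_{C^1}+\|\theta\|_\X)^2\,\|\theta\|_\X.\label{eq:F2}
\end{align}
\end{lemma}

\begin{proof}
It suffices to consider each type of term separately.

\emph{The local term.} Here $A(\rho)\rho=B(t,x,\rho)$. Since $\partial_zB$ is bounded, this is a continuous map on $L^1$. The derivatives of $B$ up to order two are $O(1+|z|)$, so the chain rule gives \eqref{eq:F1}. Moreover,
\[
|\partial_zB(t,x,z+y)-\partial_zB(t,x,z)|\lesssim(1+|z|)\,|y|,
\]
by the mean value theorem if $|y|\le1$ and by boundedness if $|y|>1$. As $\partial_z\nabla_xB$ is also bounded, we get
\[
\big|\nabla[B(t,x,\rho+\theta)-B(t,x,\rho)]\big|\lesssim|\theta|+(1+|\rho|)\,|\nabla\rho|\,|\theta|+|\nabla\theta| .
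\]
Integration gives \eqref{eq:F2}.

\emph{The convolution terms.} These are the values at $f_1=f_2=f_3=\rho$ of the multilinear maps
\[
(\sigma_2*f_1)f_2,\qquad(\sigma_2*f_1)(\sigma_2*f_2)^Tf_3,\qquad(V*f_1)f_2 .
\]
The bounds $\|\sigma_2*f\|_{C^2}\lesssim\|f\|_{C^2}$ and $\|V*f\|_{C^1}\lesssim\|f\|_{C^1}$ give \eqref{eq:F1}.

At each time, $\|\sigma_2*f\|_{L^\infty}\lesssim\|f\|_{L^1}$. A spatial derivative of either of the first two products falls on exactly one $f_i$. Estimating this factor in $L^1_tW^{1,1}$ and the others in $C_tL^1$, we see that both maps are bounded from products of $\X$ to $L^1_tW^{1,1}$.

For the third map, $W^{1,1+\epsilon}(\T^d)$ embeds in $L^{m'}$ for some $m'>\frac d{d-1}$. The dual exponent satisfies $m<d$, so $V\in L^m$ and $\|V*f\|_{L^\infty}\lesssim\|f\|_{W^{1,1+\epsilon}}$. Therefore
\[
\|(V*f_1)f_2\|_1\lesssim\|f_1\|_{L^1_tW^{1,1+\epsilon}}\|f_2\|_{C_tL^1}.
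\]
Continuity and \eqref{eq:F2} now follow from multilinearity and $\|\rho\|_\X\lesssim\|\rho\|_{C^1}$.
\end{proof}

The next lemma provides the building blocks. It is proved in Appendix~\ref{app} by rescaling fixed bump functions.

\begin{lemma}\label{lem:blocks}
Let $N\ge2$ be an integer, $\mu=N^{k+3}$ and $D_\xi=\partial_t+\mu\,\xi\cdot\nabla$. On $[0,1]\times\T^d$ there are a smooth divergence-free field $u_N$ and, for each $\xi\in\Lambda$, a smooth function $\Theta_\xi\ge0$, a smooth function $h_\xi$ of time alone, and a smooth field $H_\xi$, such that $\Theta_\xi$ and $h_\xi$ vanish at $t=0$ and $t=1$, and
\begin{gather}
u_N\Theta_\xi=\mu\,\xi\,\Theta_\xi,\qquad \mu\Theta_\xi=1+\partial_th_\xi+\dv H_\xi,\label{eq:id}\\
\|u_N\|_\Y+\|\Theta_\xi\|_\X+\|D_\xi\Theta_\xi\|_1+\|h_\xi\|_{C^0}+\|H_\xi\|_1\lesssim N^{-1},\label{eq:small}\\
\|u_N\|_{C^2}+\|\mu\Theta_\xi\|_{C^2}+\|h_\xi\|_{C^2}+\|H_\xi\|_{C^2}\lesssim N^L.\label{eq:crude}
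\end{gather}
These objects and the implicit constants do not depend on $\sigma$ or $V$.
\end{lemma}

Thus $\Theta_\xi$ is small and almost transported by $u_N$, while its flux $u_N\Theta_\xi$ has average $\xi$.

\subsection{The iteration procedure}
We call $(v,\rho,M)$ a \emph{triple of size $\lambda$} if $v$ and $\rho$ are smooth, $M$ is a $C^1$ vector field, and
\begin{equation}\label{eq:defect}
\partial_t\rho+\dv\big(v\rho-F(\rho)\big)=-\dv M,\qquad
\|v\|_{C^1},\ \|\rho\|_{C^2},\ \|M\|_{C^1}\le\lambda .
\end{equation}

\begin{proposition}\label{prop}
There is $\lambda_*$, depending only on $d,p,r,s,\sigma,V$, with the following property. Let $\lambda\ge\lambda_*$ be an integer, $N=\lambda^8$ and $u=u_N$. For every triple $(v,\rho,M)$ of size $\lambda$ there is a triple $(v+u,\rho+\theta,M')$ of size $\lambda^b$ such that $\theta$ has zero spatial mean, vanishes at $t=0$ and $t=1$, and satisfies
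\begin{align}
\|\theta\|_\X+\|\theta_-\|_{C^0}+\|M'\|_1&\lesssim\lambda^{-1},\label{eq:P1}\\
\|(v+u)\theta\|_1+\|u\rho\|_1&\lesssim\|M\|_1+\lambda^{-1}.\label{eq:P2}
\end{align}
\end{proposition}

The point is that $u$ is determined by $\lambda$ and does not depend on the triple. We prove the proposition in Section~\ref{sec:prop}.

\subsection{Proof of Theorem~\ref{thm:main}}\mbox{}

\emph{Step 1: the drift.} For an integer $\lambda_0\ge2$, define
\[
\lambda_q=\lambda_0^{\,b^q},\qquad w_q=u_{\lambda_q^8},\qquad w=\sum_{q\ge0}w_q .
\]
By \eqref{eq:small}, the series converges in $\Y$ and $\|w\|_\Y\lesssim\lambda_0^{-8}$, with a constant depending only on $d,p,r,s$. Fix $\lambda_0$ so that $\|w\|_\Y\le\epsilon_0$. The field $w$ is divergence-free, and it is now fixed for the rest of the proof.

\smallskip
\emph{Step 2: the densities.} Let $\sigma,V,\overline v,\overline\rho,\delta$ be given, and put $v_q=\overline v+\sum_{j<q}w_j$. We start the iteration at a late stage $n\ge1$, with
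\[
\rho_n=\overline\rho,\qquad M_n=F(\overline\rho)-v_n\overline\rho-\cR\,\partial_t\overline\rho .
\]
Since $\partial_t\overline\rho$ has zero mean, $(v_n,\rho_n,M_n)$ solves the equation in \eqref{eq:defect}. By \eqref{eq:crude},
\[
\|v_n\|_{C^1}+\|\rho_n\|_{C^2}+\|M_n\|_{C^1}\le C\lambda_{n-1}^{8L}\le C\lambda_n^{1/3},
\]
where $C$ may depend on $\overline v$ and $\overline\rho$ but not on $n$. So for all large $n$ this is a triple of size $\lambda_n\ge\lambda_*$. Proposition~\ref{prop} then gives triples $(v_q,\rho_q,M_q)$ of size $\lambda_q$ for all $q\ge n$. Write $\theta_q=\rho_{q+1}-\rho_q$.

By \eqref{eq:P1}, $\sum_{q\ge n}(\|\theta_q\|_\X+\|(\theta_q)_-\|_{C^0})\lesssim\lambda_n^{-1}$. Take $n$ so large that this sum is less than both $\delta$ and $\min\overline\rho$. Then each $\rho_q(t)$ is a probability density, and $\rho_q$ converges in $\X$ to a curve $\rho$ of probability densities. The limit satisfies $\|\rho-\overline\rho\|_\X\le\delta$ and agrees with $\overline\rho$ at $t=0$ and $t=1$. Since the increments are summable in $L^1$, we also have $\rho_q\to\rho$ and $v_q\to v$ almost everywhere.

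\smallskip
\emph{Step 3: the flux and the equation.} For $q>n$, \eqref{eq:P1} gives $\|M_q\|_1\lesssim\lambda_{q-1}^{-1}$. Hence, by \eqref{eq:P2},
\[
J_q:=\|v_{q+1}\theta_q\|_1+\|w_q\rho_q\|_1\lesssim\lambda_{q-1}^{-1}.
\]
As $v_{q+1}\rho_{q+1}-v_q\rho_q=v_{q+1}\theta_q+w_q\rho_q$, the sequence $v_q\rho_q$ converges in $L^1$, and its limit must be $v\rho$. Also $M_q\to0$ in $L^1$, and $F(\rho_q)\to F(\rho)$ in distributions by Lemma~\ref{lem:F}. Passing to the limit in \eqref{eq:defect} shows that $\rho$ is a probability density solution of \eqref{eq:fpe}.

\smallskip
\emph{Step 4: the moment bound.} By convexity, $|v_{q+1}|^{1+\epsilon}-|v_q|^{1+\epsilon}\le2|v_{q+1}|^\epsilon|w_q|$. Since $|v_{q+1}|\le\lambda_{q+1}$ and $\rho_q\ge0$, this gives
\[
\iint|v_{q+1}|^{1+\epsilon}\rho_{q+1}-\iint|v_q|^{1+\epsilon}\rho_q\le2\lambda_{q+1}^\epsilon J_q\lesssim\lambda_{q-1}^{b^2\epsilon-1}=\lambda_{q-1}^{-1/2}\qquad(q>n).
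\]
The right side is summable, so $\iint|v|^{1+\epsilon}\rho<\infty$ by Fatou's lemma. This proves (1).

\smallskip
\emph{Step 5: the DDSDE.} Lemma~\ref{lem:sp} applies to $\cL=L_\rho$ and $\nu_t=\rho(t)\,\dif x$, and gives a martingale solution $\mathbf Q$ with these marginals. By Fubini's theorem, the expectation in (2) equals $\iint|v|^{1+\epsilon}\rho$, which is finite. \qed

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}
We use the blocks of Lemma~\ref{lem:blocks} with $N=\lambda^8$. All sums run over $\xi\in\Lambda$.

\subsection{Mollification}
Extend $M$ by zero to $t\notin[0,1]$. Let $\phi\ge0$ be a standard space-time mollifier of radius $\lambda^{-2}$, and set
\[
a_\xi=(M\cdot\xi)_+*\phi\ge0,\qquad g_\xi=\xi\cdot\nabla a_\xi,\qquad\tilde M=M*\phi .
\]
Since $M=\sum(M\cdot\xi)_+\,\xi$, we have $\tilde M=\sum a_\xi\,\xi$ and $\dv\tilde M=\sum g_\xi$. From $\|M\|_{C^1}\le\lambda$ we obtain
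\begin{equation}\label{eq:a}
\|a_\xi\|_1\le\|M\|_1,\qquad\|a_\xi\|_{C^j}\lesssim\lambda^{2j+1}\quad(j\le3),\qquad\|M-\tilde M\|_1\lesssim\lambda^{-1}.
\end{equation}
For the last bound, note that $|M-\tilde M|\lesssim\lambda^{-1}$ when $\lambda^{-2}\le t\le1-\lambda^{-2}$. On the remaining set, which has measure at most $2\lambda^{-2}$, we have $|M-\tilde M|\le2\lambda$.

\subsection{Construction of the density}
Define $\theta=\theta^{(p)}+\theta^{(c)}$, where
\[
\theta^{(p)}=\sum a_\xi\Theta_\xi\ge0,\qquad
\theta^{(c)}=-\int_{\T^d}\theta^{(p)}\,\dif x-\sum h_\xi\,g_\xi .
\]
Then $\theta$ is smooth, has zero spatial mean, and vanishes at $t=0$ and $t=1$.

\subsection{Construction of the new error}
The first identity in \eqref{eq:id} gives
\[
\partial_t\theta^{(p)}+\dv(u\theta^{(p)})=\sum D_\xi(a_\xi\Theta_\xi)
=\sum\big(\Theta_\xi\,\partial_ta_\xi+a_\xi D_\xi\Theta_\xi+g_\xi\,\mu\Theta_\xi\big),
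\]
and the second gives
\[
g_\xi\,\mu\Theta_\xi=g_\xi+\partial_t(h_\xi g_\xi)+\dv(g_\xi H_\xi)-h_\xi\,\partial_tg_\xi-H_\xi\cdot\nabla g_\xi .
\]
Consequently,
\[
\partial_t\Big(\theta^{(p)}-\sum h_\xi g_\xi\Big)+\dv\Big(u\theta^{(p)}-\tilde M-\sum g_\xi H_\xi\Big)=f,
\]
where
\[
f:=\sum\big(\Theta_\xi\,\partial_ta_\xi+a_\xi D_\xi\Theta_\xi-h_\xi\,\partial_tg_\xi-H_\xi\cdot\nabla g_\xi\big).
\]
Subtract the spatial mean from both sides. The first bracket becomes $\theta$, and the right side becomes $\dv\cR f$. Thus
\[
\partial_t\theta+\dv(u\theta)=\dv(M+E),\qquad
E:=\tilde M-M+\sum g_\xi H_\xi+\cR f+u\theta^{(c)} .
\]
Adding this to the equation for $(v,\rho,M)$, we find that $(v+u,\rho+\theta,M')$ solves the equation in \eqref{eq:defect} with
\[
-M':=E+v\theta+u\rho-F(\rho+\theta)+F(\rho).
\]

\subsection{Estimates}\mbox{}

\emph{Proof of \eqref{eq:P1}.} Each term of $\theta$, $\nabla\theta$, $f$ and $g_\xi H_\xi$ is, up to spatial averaging, a derivative of $a_\xi$ of order at most two multiplied by a quantity estimated in \eqref{eq:small}. Since $\|a_\xi\|_{C^2}N^{-1}\lesssim\lambda^{-3}$, we get
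\[
\|\theta^{(p)}\|_\X+\|\theta^{(c)}\|_{C^0}+\|\nabla\theta^{(c)}\|_{C^0}+\|f\|_1+\|g_\xi H_\xi\|_1\lesssim\lambda^{-3}.
\]
As $\theta^{(p)}\ge0$, it follows that $\|\theta\|_\X+\|\theta_-\|_{C^0}\lesssim\lambda^{-3}$. We also have $\|u\|_1\le\|u\|_\Y\lesssim\lambda^{-8}$. Together with \eqref{eq:a} and \eqref{eq:F2}, these bounds give
\begin{equation}\label{eq:err}
\|E\|_1\lesssim\lambda^{-1},\qquad
\|v\theta\|_1+\|u\rho\|_1\lesssim\lambda^{-2},\qquad
\|F(\rho+\theta)-F(\rho)\|_1\lesssim\lambda^2\lambda^{-3}.
\end{equation}
Hence $\|M'\|_1\lesssim\lambda^{-1}$.

\smallskip
\emph{Proof of \eqref{eq:P2}.} By \eqref{eq:err} and $\|u\theta^{(c)}\|_1\lesssim\lambda^{-1}$, only $u\theta^{(p)}$ remains to be estimated. We use \eqref{eq:id} and the non-negativity of $a_\xi$ and $\Theta_\xi$, and integrate by parts. There are no boundary terms, because $h_\xi(0)=h_\xi(1)=0$. This yields
\[
\|u\theta^{(p)}\|_1\le\sum\iint a_\xi\,\mu\Theta_\xi
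=\sum\iint\big(a_\xi-h_\xi\,\partial_ta_\xi-H_\xi\cdot\nabla a_\xi\big)
\lesssim\|M\|_1+\lambda^3N^{-1}.
\]

\smallskip
\emph{The size of the new triple.} We have $\|a_\xi\|_{C^3}\lesssim\lambda^7\le N$ and $\|D_\xi\Theta_\xi\|_{C^1}\lesssim\|\mu\Theta_\xi\|_{C^2}$. So \eqref{eq:crude} gives
\[
\|u\|_{C^1}+\|\theta^{(p)}\|_{C^2}+\|\theta^{(c)}\|_{C^2}+\|f\|_{C^1}\lesssim N^{L+1},
\qquad\|E\|_{C^1}\lesssim N^{2L+1}.
\]
Using \eqref{eq:F1}, we conclude that
\[
\|v+u\|_{C^1}+\|\rho+\theta\|_{C^2}+\|M'\|_{C^1}\lesssim N^{3(L+1)}=\lambda^{b-1}.
\]
The left side is therefore at most $\lambda^b$ once $\lambda_*$ exceeds the implicit constant. \qed

\appendix
\section{The space-time building blocks}\label{app}
Here we prove Lemma~\ref{lem:blocks}.

\smallskip
\emph{Profiles.} Choose disjoint open intervals $I_\xi\subset(0,1)$, $\xi\in\Lambda$. Choose $\varphi_\xi,\chi_\xi\in C_c^\infty(I_\xi\times(0,1)^d)$ such that $\varphi_\xi\ge0$ has integral one and $\chi_\xi=1$ near $\supp\varphi_\xi$. Since $d\ge2$, there is a unit vector $\xi'\perp\xi$. Put
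\[
\psi_\xi=(\xi'\cdot x)\,\chi_\xi,\qquad U_\xi=(\xi'\cdot\nabla\psi_\xi)\,\xi-(\xi\cdot\nabla\psi_\xi)\,\xi' .
\]
Then $\dv U_\xi=0$, and $U_\xi=\xi$ on $\supp\varphi_\xi$.

\smallskip
\emph{Rescaling.} Let $\ell=N^{-k}$. For $f\in C_c^\infty((0,1)^{1+d})$, define
\[
S_\xi f(t,x)=\sum_{(j,z)\in\Z\times\Z^d}f\Big(\frac{Nt-j}{\ell},\ \frac{N(x-\mu t\xi)-z}{\ell}\Big).
\]
The summands have disjoint supports. Since $\mu\xi\in\Z^d$, the sum is $\frac1N$-periodic in every variable, and it vanishes at $t=0$ and $t=1$. The chain rule and a change of variables give, for $m_1,m_2\in[1,\infty]$,
\begin{equation}\label{eq:S}
\begin{gathered}
\nabla S_\xi f=\frac N\ell\,S_\xi\nabla f,\qquad D_\xi S_\xi f=\frac N\ell\,S_\xi\partial_tf,\\
\|S_\xi f\|_{L^{m_1}_tL^{m_2}}=\ell^{\frac1{m_1}+\frac d{m_2}}\|f\|_{L^{m_1}_tL^{m_2}} .
\end{gathered}
\end{equation}
We set
\begin{gather*}
u_N=\mu\sum_{\xi\in\Lambda}S_\xi U_\xi,\qquad\Theta_\xi=\mu^{-1}\ell^{-d-1}S_\xi\varphi_\xi,\\
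h_\xi(t)=\int_0^t\Big(\int_{\T^d}\mu\Theta_\xi\,\dif x-1\Big)\dif\tau,\qquad H_\xi=\cR(\mu\Theta_\xi).
\end{gather*}

\emph{Proof of \eqref{eq:id}.} The field $u_N$ is divergence-free by \eqref{eq:S}. On the support of $\Theta_\xi$, the fractional part of $Nt$ lies in $\ell I_\xi$. There, only the term with index $\xi$ contributes to $u_N$, and it equals $\mu\xi$. This is the first identity. The second follows from the definitions of $h_\xi$ and $H_\xi$.

\smallskip
\emph{Proof of \eqref{eq:small}.} The function $\mu\Theta_\xi$ is non-negative and $\frac1N$-periodic, and $\iint\mu\Theta_\xi=1$ by \eqref{eq:S}. Hence $h_\xi$ vanishes at the multiples of $\frac1N$ and $|h_\xi|\le N^{-1}$. By \eqref{eq:R}, $\|H_\xi\|_1\lesssim N^{-1}$. Next, \eqref{eq:S} and \eqref{eq:k} give
\[
\|u_N\|_\Y\lesssim\mu\big(\ell^{\frac1r+\frac dp}+\ell^{\frac ds}\big)\lesssim\mu\,\ell^{1+\frac4k}=N^{-1}.
\]
Finally, $\mu\ell=N^3$ and $\ell^{-d+\frac d{1+\epsilon}}\le N^{dk\epsilon}\le N$, so \eqref{eq:S} gives
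\begin{align*}
\|\Theta_\xi\|_{C_tL^{1+\epsilon}}&\lesssim\mu^{-1}\ell^{-d-1}\ell^{\frac d{1+\epsilon}}\le N^{-2},\\
\|\nabla\Theta_\xi\|_{L^1_tL^{1+\epsilon}}+\|D_\xi\Theta_\xi\|_{L^1_tL^{1+\epsilon}}&\lesssim\mu^{-1}\ell^{-d-1}\,\frac N\ell\,\ell^{1+\frac d{1+\epsilon}}\le N^{-1}.
\end{align*}

\emph{Proof of \eqref{eq:crude}.} The prefactors $\mu$ and $\ell^{-d-1}$ of $u_N$ and $\mu\Theta_\xi$ are at most $N^{(d+1)k+3}$. Each space or time derivative of $S_\xi f$ costs a factor $\lesssim N\mu/\ell=N^{2k+4}$. Thus $u_N$ and $\mu\Theta_\xi$ have $C^2$ norms $\lesssim N^{(d+5)k+11}=N^L$. The same bound for $h_\xi$ and $H_\xi$ follows from their definitions. \qed

\end{document}
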